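\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\op}{OP}
\DeclareMathOperator{\Circ}{Circ}
\newcommand{\Z}{\mathbb{Z}}

\title{A recursive solution to the directed Oberwolfach problem with cycles of even lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed Oberwolfach problem asks whether the complete symmetric digraph of order $n$ can be decomposed into copies of a given directed $2$-factor $F$. Burgess, Danziger and Lacaze-Masmonteil solved it when all cycles of $F$ have even length and $n\equiv 2\pmod 4$, using extensive lists of explicit paths and cycles. We give a short inductive proof that needs no such lists. It divides the cycles of $F$ into two groups of nearly equal order and joins the groups by means of a Latin square. The same proof settles the case $n\equiv 0\pmod 4$.
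\end{abstract}

\section{Introduction}

Ringel's Oberwolfach problem of 1967 asks whether a conference can be seated at given round tables, over several meals, so that any two participants are neighbours exactly once. Equivalently, one seeks a decomposition of $K_n$ (with a perfect matching removed if $n$ is even) into copies of a given $2$-factor. H\"aggkvist~\cite{Hag} and Bryant and Danziger~\cite{BD} solved the problem for tables of even sizes. Non-constructive results for large orders appear in~\cite{GJKKO,KeSt}.

In the directed version, each participant must sit immediately to the right of each other participant exactly once. Write $F=[m_1,\ldots,m_k]$ for a vertex-disjoint union of directed cycles of lengths $m_1,\ldots,m_k\geq 2$. We call $F$ \emph{bipartite} if every $m_i$ is even, and \emph{uniform} if the $m_i$ are all equal. The \emph{directed Oberwolfach problem} $\op^*(F)$ asks for a decomposition of the complete symmetric digraph $K_n^*$, where $n=m_1+\cdots+m_k$, into copies of $F$. The following two results are the base cases of our induction.

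\begin{theorem}[\cite{BS,Til}]\label{uniform}
If $F$ is bipartite and uniform, then $\op^*(F)$ has a solution if and only if $F\notin\{[4],[6]\}$.
\end{theorem}

\begin{theorem}[\cite{KS,Qui}; see {\cite[Theorem 1.4]{BDL}}]\label{small}
If $F$ has order at most $17$, then $\op^*(F)$ has a solution if and only if $F\notin\{[4],[6],[3,3]\}$.
\end{theorem}

Kadri and \v{S}ajna~\cite{KS} introduced a recursive construction. For bipartite $F$, it combines solutions for two parts of $F$ of equal order, or extends a solution by one cycle longer than all the others together. It does not reach $[4,m]$ or $[6,m]$, and Horsley and Lacaze-Masmonteil~\cite{HL} settled these by factoring a sparse spanning subdigraph of $K_n^*$. Burgess, Danziger and Lacaze-Masmonteil developed the latter method to prove the following.

\begin{theorem}[\cite{BDL}]\label{BDLthm}
For bipartite $F$ of order $n\equiv 2\pmod 4$, the problem $\op^*(F)$ has a solution if and only if $F\neq[6]$.
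\end{theorem}

Their proof splices together thirty explicitly listed pieces, each consisting of nine digraphs. They leave the case $n\equiv 0\pmod 4$ open. We prove Theorem~\ref{BDLthm} by an induction that passes through both congruence classes, and so obtain the following.

\begin{theorem}\label{main}
For bipartite $F$, the problem $\op^*(F)$ has a solution if and only if $F\notin\{[4],[6]\}$.
\end{theorem}

Our starting point is the construction of~\cite{KS}. We replace its rotation by an arbitrary Latin square, and we show that the resulting construction applies to a most nearly equal division of the cycles of $F$. Beyond Theorems~\ref{uniform} and~\ref{small}, we quote only standard results on Hamilton decompositions, Latin rectangles and matchings. In particular, no result proved in~\cite{BDL} or~\cite{HL} is assumed.

Section~\ref{S:prem} fixes notation. Section~\ref{S:setup} reduces the inductive step to a decomposition of a smaller complete symmetric digraph, and Section~\ref{S:dec} supplies these decompositions. Section~\ref{S:main} treats $[4,m]$ and $[6,m]$ and proves Theorem~\ref{main}.

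\section{Notation and preliminaries}\label{S:prem}

For a graph $G$, the digraph $G^*$ has two opposite arcs in place of each edge of $G$. An \emph{$F$-factor} of a digraph is a spanning subdigraph isomorphic to $F$. We also regard a factor $f$ as a permutation, with arcs $y\to f(y)$. Directed paths are written $\langle y_0,\ldots,y_q\rangle$ and directed cycles $(y_0,\ldots,y_q)$. An entry of a cycle may itself be a path. The \emph{length} of a path is its number of arcs.

On the vertex set $\Z_t$, the arc $y\to z$ has \emph{difference} $z-y$. The graph $\Circ(t,\pm A)$ on $\Z_t$ joins $y$ to $y\pm a$ for each $a\in A$. A decomposition of $G$ into Hamilton cycles gives one of $G^*$, by taking both orientations of each cycle.

We use Walecki's theorem~\cite{Als} that, for even $r$, the graph $K_r$ decomposes into Hamilton cycles and one perfect matching. We also use the following.

\begin{theorem}\label{circ}
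The following graphs decompose into Hamilton cycles:
\begin{enumerate}
\item every connected $4$-regular circulant graph {\rm\cite{BFM}};
\item every $6$-regular graph $\Circ(t,\pm\{a,b,c\})$ with $\gcd(t,a,b)=1$ and $\gcd(t,c)=2$ {\rm\cite{Wes}}.
\end{enumerate}
\end{theorem}

The next consequence is observed in~\cite{KS}.

\begin{lemma}\label{interval}
Let $1\leq a<t/2$, with $t$ odd if $a=2$. Then $\Circ(t,\pm\{2,\ldots,a\})$ decomposes into $a-1$ Hamilton cycles.
\end{lemma}

\begin{proof}
If $a$ is even, first remove $\{2\}$ when $t$ is odd, or $\{2,3,4\}$ when $t$ is even. Group the remaining differences into consecutive pairs and apply Theorem~\ref{circ}.
\end{proof}

Our paths are variants of Walecki's zigzag, as are those in~\cite{KS}.

\begin{definition}
For a set $D$ of integers $0<\ell_1<\cdots<\ell_q<t$, the \emph{zigzag} $Z(D)$ is $\langle z_0,\ldots,z_q\rangle$, where $z_0=0$ and $z_i=z_{i-1}+(-1)^{i-1}\ell_i$.
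\end{definition}

As integers,
\begin{equation}\label{order}
\cdots<z_4<z_2<0<z_1=\ell_1<z_3<\cdots,
\end{equation}
and the two extreme values differ by $\ell_q$. Hence $Z(D)$ is a path on $\Z_t$.

Let $t=2r$, and call $D$ \emph{symmetric} if it contains $r$ and is closed under $\ell\mapsto t-\ell$. In that case $\ell$ and $t-\ell$ receive the same sign, so $Z(D)$ has exactly one arc of each difference in $D$. Likewise, if $1\notin D$, then $Z(\{1\}\cup D)$ has exactly one arc of each difference in $\{1\}\cup D$.

\section{Setup and approach}\label{S:setup}

Divide the cycles of $F$ into two parts $F_1$ and $F_2$ of orders $s\leq t$, and divide the vertices of $K_n^*$ into sets $X$ and $Y$ of these sizes. We will use $s-1$ factors with no arc between $X$ and $Y$, and $t$ factors with no arc inside $X$. Each factor of the second kind has $t-s$ arcs inside $Y$, which will form a copy of a fixed union of paths.

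\begin{definition}
Let $P$ be a vertex-disjoint union, possibly empty, of directed paths of positive length.
\begin{enumerate}
\item $P$ \emph{fits} $F$ if its paths can be distributed among the cycles of $F$ so that, whenever a cycle of length $m$ receives $p$ paths with $q$ arcs in total, $q$ is even and $q+2p\leq m$.
\item $P$ \emph{sweeps} a digraph $R$ on a $t$-set $Y$ if there are embeddings $\phi_1,\ldots,\phi_t$ of $P$ in $R$ whose images decompose $R$, such that $j\mapsto\phi_j(v)$ is a bijection onto $Y$ for each vertex $v$ of $P$.
\item An \emph{$(F_2,P)$-decomposition} of $K_t^*$ is a decomposition into $F_2$-factors and one digraph swept by $P$.
\end{enumerate}
\end{definition}

For example, a path on $\Z_t$ whose arcs have distinct differences sweeps, by its translates, the digraph of all arcs with those differences.

\begin{theorem}\label{reduction}
Let $F=F_1\cup F_2$ be bipartite, where $F_1$ and $F_2$ have orders $s\leq t$. Suppose that $\op^*(F_1)$ has a solution, and that $K_t^*$ has an $(F_2,P)$-decomposition in which $P$ has $t-s$ arcs and fits $F$. Then $\op^*(F)$ has a solution.
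\end{theorem}

\begin{proof}
Place the solution on $X$ and the decomposition on $Y$. The swept digraph $R$ has $t(t-s)$ arcs, so there are $s-1$ factors on each side. Pairing them gives $s-1$ $F$-factors. It remains to cover $R$ and the arcs between $X$ and $Y$.

Consider a cycle of length $m$ that receives $p$ paths with $q$ arcs. Add single vertices to these paths until there are $(m-q)/2$ pieces. Arrange the pieces cyclically, with one new vertex after each. The result is a directed $m$-cycle. Over all cycles of $F$ we use $(s+t-(t-s))/2=s$ new vertices, which we identify with $X$. Thus $X$ is independent in $F$, and $F-X$ consists of $P$ and isolated vertices.

The array $(\phi_j(v))$, with a row for each $v\in V(P)$, is a Latin rectangle on $Y$. Every Latin rectangle extends to a Latin square~\cite{Hall}, and we index the new rows by the isolated vertices of $F-X$. This extends each $\phi_j$ to a bijection $V(F)\setminus X\to Y$, which we extend further by the identity on $X$.

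The $t$ factors $\phi_j(F)$ cover each arc of $R$ once. If $x\in X$ has successor $v$ in $F$, then the arcs $x\to\phi_j(v)$ are the $t$ arcs from $x$ to $Y$. The same reasoning applies to the arcs entering $x$.
\end{proof}

Most of our $F_2$-factors come from the directed form~\cite[Theorem 3.4]{BDL} of H\"aggkvist's lemma~\cite{Hag}, of which we give a short proof. Let $H_{2r}$ be the graph with \emph{columns} $\{x_i,y_i\}$, $i\in\Z_r$, in which each vertex of column $i$ is adjacent to both vertices of column $i+1$.

\begin{lemma}\label{hagg}
Let $r\geq 3$ and let $F$ be bipartite of order $2r$. Then $H_{2r}^*$ decomposes into four $F$-factors, each having exactly one arc in each direction between any two consecutive columns.
\end{lemma}

\begin{proof}
Cut $\Z_r$ into intervals, using an interval $\{i,\ldots,i+k-1\}$ for each cycle of length $2k$. The cycles
\[
(x_i,x_{i+1},\ldots,x_{i+k-1},y_{i+k},y_{i+k-1},\ldots,y_{i+1})
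\]
form an $F$-factor $f$ with the stated property. Since a cycle is $3$-colourable, we can label the columns by nonzero vectors $\lambda_i\in\Z_2^2$ with $\lambda_i\neq\lambda_{i+1}$. For $g\in\Z_2^2$, obtain $f_g$ from $f$ by exchanging $x_i$ and $y_i$ whenever $g\cdot\lambda_i=1$. Each map $g\mapsto(g\cdot\lambda_i,g\cdot\lambda_{i+1})$ is a bijection, so the four factors $f_g$ cover each arc once.
\end{proof}

\section{Decompositions of $K_t^*$}\label{S:dec}

Throughout this section, $t=2r\geq 8$ and $F_2$ is bipartite of order $t$. The number $d$ of arcs of $P$ is even, and $s=t-d$. We begin with the case in which $F_2$ is a single cycle, which is essentially due to Kadri and \v{S}ajna~\cite{KS}.

\begin{lemma}\label{single}
If $P$ is a path of length $d$, where $2\leq d\leq t-2$, then $K_t^*$ has a $([t],P)$-decomposition.
\end{lemma}

\begin{proof}
If $s\neq 4$, let $A=\{2,\ldots,s/2\}$. If $s=4$, let $A$ consist of whichever of $r-1$ and $r-2$ is odd; this number is coprime to $t$. Using Lemma~\ref{interval} in the first case, the arcs with differences in $\pm A\cup\{-1\}$ decompose into $s-1$ directed Hamilton cycles. The other differences form a set $\{1\}\cup D$ with $D$ symmetric, so the remaining arcs are swept by $Z(\{1\}\cup D)$.
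\end{proof}

The next lemma handles small values of $d$ when $r$ is even.

\begin{lemma}\label{short}
If $t\equiv 0\pmod 4$, then $K_t^*$ has an $(F_2,P)$-decomposition in each of the following cases:
\begin{enumerate}
\item $P$ is a path of length $4$;
\item $P$ is a path of length $2$, and every cycle of $F_2$ has length $2$ or $4$;
\item $P$ is two disjoint arcs, and $\op^*(F_2)$ has a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
Double each vertex in Walecki's decomposition of $K_r$ and apply Lemma~\ref{hagg}. This decomposes $K_t^*$ into $t-4$ $F_2$-factors and $t/4$ vertex-disjoint copies of $K_4^*$.

(1) Sweep each $K_4^*$ by the translates of $\langle 0,1,3,2\rangle$ in $\Z_4$. Choose one of the factors, say $f$, and extend each path by the arc of $f$ leaving its last vertex. This arc ends in a different $K_4^*$, so we obtain paths of length $4$ that sweep the copies of $K_4^*$ together with $f$.

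(2) Split $F_2$ into pieces $[4]$ and $[2,2]$, one for each $K_4^*$. Label that $K_4^*$ by $\Z_4$ or $\Z_2^2$, respectively. Call the nonzero elements $g,h,k$, with $g=1$ in the case of $\Z_4$. The arcs of difference $g$ form the required piece, and $\langle 0,h,h+k\rangle$ sweeps the other arcs. The pieces together form one more $F_2$-factor.

(3) Take two factors of a solution to $\op^*(F_2)$. Each arc of either one is vertex-disjoint from at least $t-4\geq t/2$ arcs of the other. By the marriage theorem, the arcs of the two factors can be matched in disjoint pairs, and these pairs sweep their union.
\end{proof}

We now give the main construction. Since $s-1$ is odd, it must leave an odd number of factors' worth of arcs alongside whole copies of $H_t^*$. The irregular arcs that result are placed in the gap of a zigzag.

\begin{lemma}\label{general}
Let $s\geq 8$ and $d\geq 2$, with $r$ odd if $s=8$. If $s\equiv 2\pmod 4$, assume also that $d\geq 4$ and that $F_2$ has no $2$-cycle. Let $P$ consist of a path of length $2$ and, if $d\geq 4$, two paths of length $d/2-1$. Then $K_t^*$ has an $(F_2,P)$-decomposition.
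\end{lemma}

\begin{proof}
Work on $\Z_t$, and let column $i\in\Z_r$ be $\{i,i+r\}$. Put $a=\lceil s/4\rceil$. The hypotheses give $2\leq a<r/2$, with $r$ odd if $a=2$. By Lemma~\ref{interval}, $\Circ(r,\pm\{2,\ldots,a\})$ decomposes into $a-1$ Hamilton cycles. By Lemma~\ref{hagg}, the arcs of $K_t^*$ with differences $\pm\delta$ and $\pm(r-\delta)$, for $2\leq\delta\leq a$, therefore decompose into $4(a-1)$ $F_2$-factors.

We next construct the remaining factors, paths $T_z$ of length $2$ for $z\in\Z_t$, a bijection $j\mapsto z(j)$ of $\Z_t$, and a set $D$.
\medskip

\noindent CASE 1: $s=4a$. The arcs with differences $\pm1$ and $\pm(r-1)$ form $H_t^*$. Keep three of the factors given by Lemma~\ref{hagg}, and call the fourth $f$. The paths
\[
T_z=\langle z+r,\ z,\ f(z)\rangle
\]
sweep $f$ together with the arcs of difference $r$. Each pair of consecutive columns contains exactly two of these paths. Let $T_{z(j)}$ and $T_{z(j+r)}$ be the two in columns $j+1$ and $j+2$. Put $D=\{a+1,\ldots,r-a-1\}$.
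\medskip

\noindent CASE 2: $s=4a-2$, so $a\geq 3$. Cut $\{0,\ldots,r-1\}$ into intervals, using an interval $\{i,\ldots,i+k-1\}$ for each cycle of $F_2$ of length $2k$. The cycles
\[
(i,\ i+1,\ldots,i+k-1,\ i+k-1+r,\ldots,i+1+r,\ i+r)
\]
form an $F_2$-factor $f$, which we keep. As $F_2$ has no $2$-cycle, the edges of the cubic graph $\Circ(t,\pm\{1,r\})$ not used by $f$ form a perfect matching. Write $M(z)$ for the partner of $z$. The paths
\[
T_z=\langle M(z),\ z,\ f^{-1}(z)\rangle
\]
sweep the arcs of differences $\pm1$ and $r$ that are not in $f$. Let $z(j)=j+2$, so that $T_{z(j)}$ lies within columns $j+1$, $j+2$ and $j+3$. Put $D=\{a+1,\ldots,r-a-1\}\cup\{r-1\}$.
\medskip

In both cases we have $s-1$ factors, and $T_{z(j)}$ lies within columns $j+1,\ldots,j+a$. The arcs not yet used are those with differences in $\pm D$, and $|D|=d/2-1$. If $d=2$, we are done.

Otherwise, let $Z=Z(D)$, and let $Z'$ be the reverse of $Z+r$. Together they have one arc of each difference in $\pm D$. As integers, the vertices of $Z$ lie among $r$ consecutive values. They therefore occupy distinct columns, so $Z$ and $Z'$ are disjoint. Moreover, by~\eqref{order} and $\min D>a$, they avoid columns $1,\ldots,a$. Hence $Z+j$, $Z'+j$ and $T_{z(j)}$ are vertex-disjoint for each $j\in\Z_t$. These $t$ copies of $P$ give the required sweep.
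\end{proof}

\begin{example}
For $F=[8,10,12]$, take $F_1=[12]$ and $F_2=[8,10]$, so that $d=6$ and $a=3$. In $\Z_{18}$, the differences $\pm2,\pm3,\pm6,\pm7$ give eight $F_2$-factors, and $\pm1,\pm8$ give three more. The paths $Z=\langle 0,4,17\rangle$ and $Z'=\langle 8,13,9\rangle$ leave columns $1$ and $2$ free for $T_{z(0)}$. In Theorem~\ref{reduction}, we assign $Z$ and $Z'$ to the $12$-cycle and $T_{z(0)}$ to the $8$-cycle.
\end{example}

\section{Factorizations of $K_n^*$}\label{S:main}

Theorem~\ref{reduction} is unavailable when $F_1$ is $[4]$ or $[6]$. This will matter only for factors with two cycles, a case first solved in~\cite{HL}. We give a direct proof, in which the arcs of one factor of a rotational construction are redistributed, much as in the prolongation of a Latin square.

In the next two lemmas, $|X|=6$ and $Y=\Z_t$ with $t=2r$, and translations fix $X$ pointwise. Let
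\[
V=Z(\{1,\ldots,t-1\})=\langle v_0,\ldots,v_{t-1}\rangle=\langle 0,1,-1,2,-2,\ldots,r-1,r+1,r\rangle .
\]
This Hamilton path has one arc of each nonzero difference, and $v_{t-1-i}=v_i+r$ for all $i$.

\begin{lemma}\label{six}
If $t\geq 8$ is even, then $\op^*([6,t])$ has a solution.
\end{lemma}

\begin{proof}
Let $X=\{a,a',b,b',c,c'\}$. Both $K_6-\{aa',bb',cc'\}$ and $\Circ(t,\pm\{2,3\})$ decompose into two Hamilton cycles, and these give four $[6,t]$-factors.

The path $Q=\langle v_3,\ldots,v_{t-4},r+1\rangle$ starts at $2$ and misses exactly the vertices $-1,0,1,r-1,r$ of $Y$. It has one arc of each nonzero difference other than $1,\pm2,\pm3$. Hence the translates of the $[6,t]$-factor
\[
G=(a,-1,c,r-1,b',1)\ \cup\ (Q,a',0,b,r,c')
\]
cover all remaining arcs except those of difference $1$ and the three $2$-cycles on $X$. Keep all translates other than $G$ itself. The arcs now uncovered form the two $[6,t]$-factors
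\begin{gather*}
(1,a,a',0,b,b')\ \cup\ (c,c',2,3,\ldots,t-1),\\
(r-1,b',b,r,c',c)\ \cup\ (Q,a',a,-1,0,1).\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{four}
If $t\geq 12$ is even, then $\op^*([4,t+2])$ has a solution.
\end{lemma}

\begin{proof}
Let $X=\{x_i\mid i\in\Z_6\}$. We will choose five arcs $e_1,\ldots,e_5$, in order along $V$, and an involution $i\mapsto i'$ of $\Z_6$ without fixed points. Deleting the five arcs cuts $V$ into paths $A_0,\ldots,A_5$. Form $G$ from these paths by adding, for each $i\in\Z_6$, an arc from the end of $A_{i-1}$ to $x_i$ and an arc from $x_i$ to the start of $A_{i'}$. We require that:
\begin{enumerate}
\item[(a)] $G$ is a $[4,t+2]$-factor;
\item[(b)] the arcs of $Y$ having the same difference as some $e_i$ decompose into directed Hamilton cycles $C_1,\ldots,C_5$, with $e_i$ in $C_i$.
\end{enumerate}

Suppose that these hold, and keep all translates of $G$ other than $G$ itself. It remains to cover $G$, the cycles $C_1,\ldots,C_5$, and the arcs inside $X$. Let $C_0$ be $V$ closed up by a temporary arc $e_0$. For each $i\in\Z_6$, replace $e_i$ in $C_i$ by the path from the end of $A_{i-1}$ through $x_i$ and $x_{i'}$ to the start of $A_i$. The six resulting $(t+2)$-cycles cover $G$, the cycles $C_1,\ldots,C_5$, and the arcs $x_i\to x_{i'}$, each arc exactly once. The other arcs inside $X$ form three undirected $4$-cycles, one avoiding each pair $\{x_i,x_{i'}\}$. The two orientations of that $4$-cycle complete the cycles numbered $i$ and $i'$ to $[4,t+2]$-factors.

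We now make the choices.
\medskip

\noindent CASE 1: $r$ is even. Take the arcs of $V$ in positions $1,2,r-1,t-2,t-1$, and the involution $(0\,3)(1\,5)(2\,4)$. Then $A_1$ and $A_4$ are single vertices and
\[
G=(A_1,x_2,A_4,x_5)\ \cup\ (A_0,x_1,A_5,x_0,A_3,x_4,A_2,x_3),
\]
which gives (a). The arc $e_3$ has difference $r-1$, which is coprime to $t$ and so gives $C_3$. The other four arcs are
\[
e_1\colon 0\to1,\qquad e_2\colon 1\to-1,\qquad e_4\colon r-1\to r+1,\qquad e_5\colon r+1\to r.
\]
The graph $\Circ(t,\pm\{1,2\})$ decomposes into the cycles
\[
C_1=(0,1,3,2,4,5,\ldots,t-1),\qquad C_4=(1,2,0,t-2,\ldots,6,4,3,5,\ldots,t-1).
\]
Taking $C_5$ and $C_2$ to be their respective reverses gives (b).
\medskip

\noindent CASE 2: $r$ is odd, so $r\geq 7$. Take the arcs in positions $3,r-2,r+2,t-3,t-1$, and the involution $(0\,1)(2\,4)(3\,5)$. Then $A_0$ has three vertices and
\[
G=(A_0,x_1)\ \cup\ (A_1,x_2,A_4,x_5,A_3,x_4,A_2,x_3,A_5,x_0),
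\]
which gives (a). The five differences are $3$, $r-2$, $-(r-2)$, $-3$ and $-1$, and the last gives $C_5$.

Reduction modulo $r$ makes $\Circ(t,\pm\{3,r-2\})$ a double cover of $\Circ(r,\pm\{2,3\})$. Decompose the latter into two Hamilton cycles. After translating this decomposition, we may assume that the images of $e_1$ and $e_2$ lie in different cycles. Indeed, if no translate had this property, each cycle would have equally many edges of differences $2$ and $3$, although its length $r$ is odd.

Lifting one circuit of either cycle takes an odd number of steps of odd difference, and so leads from $y$ to $y+r$. Thus each cycle lifts to a Hamilton cycle on $\Z_t$, on which adding $r$ preserves direction. Since $e_4$ is the reverse of $e_1+r$, and $e_3$ is the reverse of $e_2+r$, the four orientations of the two lifts give (b).
\end{proof}

We can now prove Theorem~\ref{main}, and with it Theorem~\ref{BDLthm}.

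\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on the order $n$ of $F$. By Theorems~\ref{uniform} and~\ref{small}, we may assume that $n\geq 18$ and that $F$ is not uniform. Divide the cycles of $F$ into nonempty parts $F_1$ and $F_2$, of orders $s\leq t$, with $d=t-s$ as small as possible.

If $d=0$, then both parts have solutions by induction, and Theorem~\ref{reduction} applies with $P$ empty. Now let $d\geq 2$.
\medskip

\noindent CASE 1: $F_2=[t]$. If $F_1$ is $[4]$ or $[6]$, use Lemma~\ref{four} or Lemma~\ref{six}. Otherwise $\op^*(F_1)$ has a solution by induction. A path of length $d$ fits $F$, because $d+2\leq t$. The result follows from Lemma~\ref{single} and Theorem~\ref{reduction}.
\medskip

\noindent CASE 2: $F_2$ has at least two cycles. We make three observations.

First, every cycle of $F_2$ has length at least $d$, since moving a shorter one to $F_1$ would reduce $|t-s|$.

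Second, $F$ has a cycle of length at least $d+2$. Otherwise all cycles of $F_2$ have length $d$, and, as $F$ is not uniform, $F_1$ has a cycle of length $m<d$. Exchanging it with a cycle of $F_2$ would change $|t-s|$ to $|2m-d|<d$.

Third, $s\geq d+2$. Indeed, $t\geq 2d$ gives $s\geq d$, and $s=d$ would force $F_2=[d,d]$ and contradict the second observation.

It follows that $18\leq 2s+d\leq 3s-2$, so $s\geq 8$. By induction, both $\op^*(F_1)$ and $\op^*(F_2)$ have solutions. Also, if $s=8$, then $t\in\{10,12,14\}$. By Theorem~\ref{reduction}, it suffices to find an $(F_2,P)$-decomposition in which $P$ has $d$ arcs and fits $F$.

If $d=2$ and $t\equiv 0\pmod 4$, use Lemma~\ref{short}(3) when $F$ has a cycle of length at least $6$, and Lemma~\ref{short}(2) otherwise. If $(s,t)=(8,12)$, use Lemma~\ref{short}(1). In each of these cases, all of $P$ can be assigned to a longest cycle of $F$.

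In every remaining case, the hypotheses of Lemma~\ref{general} hold; note that $F_2$ has no $2$-cycle when $d\geq4$. If $d=2$, assign the path of length $2$ to a longest cycle. If $d\geq 4$, assign the two paths of length $d/2-1$ to a longest cycle, which is allowed because its length is at least $(d-2)+4$. Assign the path of length $2$ to a different cycle, chosen from $F_2$; its length is at least $d\geq4$. Thus $P$ fits $F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Als} B.~Alspach, The wonderful Walecki construction, \emph{Bull. Inst. Combin. Appl.} 52 (2008), 7--20.

\bibitem{BFM} J.-C.~Bermond, O.~Favaron and M.~Mah\'eo, Hamiltonian decomposition of Cayley graphs of degree 4, \emph{J. Combin. Theory Ser. B} 46 (1989), 142--153.

\bibitem{BD} D.~Bryant and P.~Danziger, On bipartite 2-factorizations of $K_n-I$ and the Oberwolfach problem, \emph{J. Graph Theory} 68 (2011), 22--37.

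\bibitem{BDL} A.~C.~Burgess, P.~H.~Danziger and A.~Lacaze-Masmonteil, A complete solution to the directed Oberwolfach problem of order $2\pmod 4$ with cycles of even lengths, arXiv:2602.16888 (2026).

\bibitem{BS} A.~Burgess and M.~\v{S}ajna, On the directed Oberwolfach Problem with equal cycle lengths, \emph{Electron. J. Combin.} 21(1) (2014), P1.15.

\bibitem{GJKKO} S.~Glock, F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.

\bibitem{Hag} R.~H\"aggkvist, A lemma on cycle decompositions, \emph{Ann. Discrete Math.} 27 (1985), 227--232.

\bibitem{Hall} M.~Hall, An existence theorem for Latin squares, \emph{Bull. Amer. Math. Soc.} 51 (1945), 387--388.

\bibitem{HL} D.~Horsley and A.~Lacaze-Masmonteil, Completing the solution of the directed Oberwolfach problem with two tables, \emph{Electron. J. Combin.} 33(1) (2026), P1.33.

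\bibitem{KS} S.~Kadri and M.~\v{S}ajna, The directed Oberwolfach problem with variable cycle lengths: a recursive construction, arXiv:2309.12549.

\bibitem{KeSt} P.~Keevash and K.~Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022), 281--318.

\bibitem{Qui} Quirion, solutions of the directed Oberwolfach problem extending those of \cite{KS} from order $13$ to order $17$, as reported in \cite[Theorem 1.4]{BDL}.

\bibitem{Til} T.~W.~Tillson, A Hamiltonian decomposition of $K^*_{2m}$, $2m\geq 8$, \emph{J. Combin. Theory Ser. B} 29 (1980), 68--74.

\bibitem{Wes} E.~E.~Westlund, Hamilton decompositions of certain 6-regular Cayley graphs on Abelian groups with a cyclic subgroup of index two, \emph{Discrete Math.} 312 (2012), 3228--3235.

\end{thebibliography}

\end{document}
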